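# Subgraph counts in the triangle-free process: a short proof without martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolfovitz determined the asymptotic expected number of copies of any fixed triangle-free graph in the triangle-free process at time $p\sim n^{\epsilon-1/2}$, for $\epsilon<10^{-10}$. We give a short, self-contained proof that works for all $\epsilon<1/30$. We decide whether an edge is accepted by a recursive test. A first-moment calculation shows that this test sees so little of the graph that it can be coupled with a Poisson tree. No statistic of the evolving graph is tracked.

## 1. Introduction

Give the edges $e$ of $K_n$ independent *birth times* $\tau(e)$, uniform on $[0,\sqrt n]$. Go through the edges in order of birth, and *accept* each one unless it forms a triangle with two edges already accepted. Let $G_t$ be the graph of accepted edges born by time $t$. In the notation of [13], $G_t=\mathbb{TF}(n,p)$ with $p=t/\sqrt n$.

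Define $\Phi$ and $\phi$ on $[0,\infty)$ by
$$\int_0^{\Phi(t)}e^{y^2}\,dy=t,\qquad \phi=\Phi'=e^{-\Phi^2}.$$
The function $\phi$ decreases from $\phi(0)=1$. Since $\int_0^x e^{y^2}dy\sim e^{x^2}/(2x)$, we have
$$\Phi(t)\sim\sqrt{\ln t},\qquad \phi(t)=t^{-1+o(1)}\qquad (t\to\infty).\tag{1}$$

We write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$. Implied constants depend only on $v_F$, and $n$ is large.

**Theorem 1.** *Let $F\subseteq K_n$ be a fixed triangle-free graph. Uniformly for $0\le t\le n^{1/30}$,*
$$\Pr(F\subseteq G_t)=\bigl(1+O(n^{-1/70})\bigr)\left(\frac{\Phi(t)}{\sqrt n}\right)^{e_F}.$$

**Corollary 2.** *Fix a triangle-free graph $F$ and $\epsilon\in(0,1/30)$. Take any $p\sim n^{\epsilon-1/2}$, and let $X_F$ count the copies of $F$ in $\mathbb{TF}(n,p)$. Then*
$$\mathbb E X_F\sim\frac{v_F!}{\operatorname{aut}(F)}\binom n{v_F}\left(\frac{\ln n^\epsilon}{n}\right)^{e_F/2}.$$
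*If $e_H\le 2v_H$ for every $H\subseteq F$, then also $X_F\sim\mathbb EX_F$ asymptotically almost surely.*

The first assertion contains the main theorem of Wolfovitz [13, Theorem 1.1], which has $\epsilon<10^{-10}$ and one particular $p$. The second contains [13, Theorem 1.2]. The case $F=K_2$ gives Bohman's lower bound $\Omega(n^{3/2}\sqrt{\ln n})$ on the final number of edges.

### Previous work

Spencer [12] analysed the process for bounded $t$ by a branching process. Wolfovitz [13] reached $t\sim n^\epsilon$ by restarting a branching argument in each of about $n^{2\epsilon}$ semi-random rounds.

Bohman [2] analysed the process by the differential equation method, and Bohman and Keevash [3] extended this to $H$-free processes. The simplest previous route to subgraph counts that I know takes such an analysis as input and adds a step-by-step computation of $\Pr(F\subseteq G)$; see Wolfovitz [14] and Bennett and Bohman [1]. The much longer arguments of Fiz Pontiveros, Griffiths and Morris [5] and of Bohman and Keevash [4] follow the process to its asymptotic end. We do not match their range, and we do not study the independence number.

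All of these proofs for polynomially large $t$ first show that several counts, attached to every pair of vertices, stay close to prescribed trajectories. This requires martingale inequalities, auxiliary codegree bounds, and control of the errors that accumulate over time.

### What is new

The proof below needs none of that machinery and has no rounds. It rests on two observations.

1. On Spencer's tree, a suitably ordered test decides an edge born at time $t$ in at most $\phi(t)^{-3}=t^{3+o(1)}$ expected calls (Lemma 3). One coupling with the tree therefore covers the whole time range.
2. Testing the edges of $F$ one after another, each with a fixed budget, gives a small *relative* error however large $F$ is (Section 4). No superpolynomial tail bound is needed.

The tree and its survival equation are Spencer's [12]. Evaluating a greedy algorithm recursively, in increasing order and with early stopping, is due to Nguyen and Onak [9] and was analysed by Yoshida, Yamamoto and Ito [15]. A test that treats two edges with one merged list appears in the recent work of OpenAI [10] and Keevash [6] on random triangle removal, following Spencer [11]. There it handles the final phase, after a differential-equation analysis of the earlier process.

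### Standard tools

Besides Markov's inequality, Theorem 1 uses three textbook facts. The first two concern a Poisson process $\Pi$ with finite non-atomic intensity $\mu$; see [7].

- **Marking.** Giving the points independent marks produces a Poisson process. In particular, keeping each point $x$ independently with probability $q(x)$ gives a Poisson process of intensity $q\,d\mu$.
- **Mecke's formula.** For $h\ge0$, we have $\mathbb E\sum_{x\in\Pi}h(x,\Pi\setminus\{x\})=\int\mathbb E\,h(x,\Pi)\,d\mu(x)$.
- **Poisson approximation** [8]. A sum of independent indicators with means $q_i$ is within total variation distance $\sum q_i^2+|\sum q_i-\lambda|$ of $\mathrm{Poisson}(\lambda)$.

## 2. The test

A *cherry* is a pair of edges $\{uw,vw\}$. Its *apex* is $w$, and its *time* is the larger of its two birth times. It is a *threat* to the edge $uv$ if its time is less than $\tau(uv)$. Thus an edge is accepted if and only if none of its threats has both edges accepted.

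For $A$ a single edge or a cherry, define the following procedure.

> **Test$(A)$.** *Query* each edge of $A$, in order of birth, to obtain its threats and their birth times. Merge all these threats into one list, in increasing order of time. Run Test on them in turn. As soon as one returns YES, stop and return NO. If none does, return YES.

Times strictly decrease along the recursion. By induction, Test$(A)$ returns YES if and only if every edge of $A$ is accepted.

## 3. The test on a Poisson tree

In $K_n$, each vertex $w$ is the apex of a threat to an edge born at time $a$ with probability $a^2/n$. This suggests the following *ideal model*. The threats to an edge born at time $a$ are the points $(x,y)$ of a fresh Poisson process of unit intensity on $[0,a]^2$. Each point stands for two new edges, born at times $x$ and $y$, which have threats of their own in the same way.

A cherry with birth times $a\le b$ is thus the root of a tree of cherries. A single edge born at time $t$ behaves as the case $(a,b)=(0,t)$.

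The times $s$ of the root's children have intensity at most $4s\,ds$ on $[0,b]$. By induction, generation $d$ has expected size at most $(2b^2)^d/d!$. So the tree is almost surely finite, and each cherry in it has a well-defined answer, whether or not the test reaches it.

The resulting bound $e^{2b^2}$ on the expected size of the tree is useless when $b$ is a power of $n$. However, the test visits very few of the nodes.

**Lemma 3.** *In the ideal model, run Test on a cherry with birth times $a\le b$.*

1. *It returns YES with probability $\phi(a)\phi(b)$.*
2. *The expected number of calls, including the first, is at most $\phi(a)\phi(b)^{-3}$.*

*Proof.* (1) Let $q(t)$ be the probability of YES for a single edge born at time $t$. By independence, the probability for a cherry $(x,y)$ is $q(x)q(y)$. By marking, the threats to an edge whose answer is YES form a Poisson process of intensity $q(x)q(y)\,dx\,dy$. Hence
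$$q(t)=e^{-Q(t)^2},\qquad\text{where } Q(t)=\int_0^tq(x)\,dx .$$
So $Q'=e^{-Q^2}$ and $Q(0)=0$, which gives $Q=\Phi$ and $q=\phi$.

(2) Let $K_d(a,b)$ be the expected number of calls at recursion depth at most $d$. We prove by induction that $K_d(a,b)\le\phi(a)\phi(b)^{-3}$ for all $a\le b$. This holds for $K_0=1$.

A threat of time $s$ is tested exactly when no threat of smaller time in the merged list has answer YES. By (1), this has probability $\phi(\min(a,s))\,\phi(s)$. It is independent of the subtree below the threat in question. The merged threats have intensity at most $2$ on $[0,b]^2$. So Mecke's formula and the symmetry of the two coordinates give
$$K_{d+1}(a,b)\le1+4\int_0^b\phi(\min(a,s))\,\phi(s)\int_0^sK_d(x,s)\,dx\,ds .$$

By induction, the inner integral is at most $\Phi(s)\phi(s)^{-3}$. Since $\phi(a)$ and $\phi(s)$ are both at least $\phi(b)$, we have $\phi(\min(a,s))\le\phi(a)\phi(s)/\phi(b)$. Finally, $(\phi^{-2})'=(e^{2\Phi^2})'=4\Phi/\phi$. Therefore
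$$K_{d+1}(a,b)\le\frac{\phi(a)}{\phi(b)}\left(1+\int_0^b\frac{4\Phi(s)}{\phi(s)}\,ds\right)=\frac{\phi(a)}{\phi(b)^3}.$$
Let $d\to\infty$. ∎

## 4. The test on $K_n$

Put
$$T=n^{1/30},\qquad N=\lceil n^{1/4}\rceil .$$
Call an edge *early* if it is born by time $T$. This has probability $T/\sqrt n=O(T/N^2)$.

Let $f_1,\dots,f_k$ be the edges of $F$. Throughout this section we condition on the birth times of all pairs inside $V(F)$, and we assume that $t_i:=\tau(f_i)\le T$ for every $i$.

The expected answer, $\prod_i\phi(t_i)$, can be far smaller than the error of a single coupling. We therefore treat the edges one at a time, in such a way that a failure at one edge does not spoil the next.

We maintain a set $S$ of *seen* vertices. It starts as $V(F)$ and is never reset. For $i=1,\dots,k$ in turn, *run $i$* executes Test$(f_i)$, with queries answered using unseen vertices only.

> **Query of $uv$.** Go through the vertices $w\notin S$ in a fixed order, asking only whether $\{uw,vw\}$ is a threat to $uv$. If it is, report it, reveal the birth times of all edges from $w$ to $S$, and add $w$ to $S$. After adding $w$, *abort* the current run if
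>
> - $w$ has an early edge to $S\setminus\{u,v\}$ (a *collision*), or
> - $w$ is the $N$th vertex added in this run (the *budget* is spent).

Each run returns YES, returns NO, or aborts. Whatever happens, $|S|\le v_F+kN=O(N)$.

A queried edge is either some $f_i$ or one of the two edges with which a new vertex was reported. Hence every queried edge is early and lies inside $S$, and no edge is queried twice.

**Lemma 4.**

1. *If run $i$ returns NO, then $f_i$ is not accepted.*
2. *If all runs return YES, and the only early edges inside $V(F)$ are those of $F$, then every edge of $F$ is accepted.*

*Proof.* A completed query can miss only threats whose apex was already in $S$. We use the following consequence of the rules.

(∗) If a vertex is added without collision during the query of a pair, then at that moment its only early edges into $S$ go to the two ends of that pair.

(1) The run did not abort. Consider an edge $uw\ne f_i$ queried in it, where $w$ was added during the query of $uv$. Suppose that $z$ is in $S$ when the query of $uw$ begins, and that $zu$ and $zw$ are both early.

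If $z$ was added after $w$, then by (∗) it was added during a previous query of $uw$, which is impossible. So $z$ was in $S$ before $w$, and (∗) applied to $w$ gives $z=v$. But $\tau(uv)>\tau(uw)$, so $\{uv,wv\}$ is not a threat to $uw$.

Thus no query in the run misses a threat, except perhaps the query of $f_i$. Every call on a cherry therefore returns the correct answer. If the run returns NO, it has found a threat to $f_i$ with both edges accepted.

(2) No run aborted, so it remains only to check that the query of each $f_i$ misses nothing. By (∗), no vertex added before that query has early edges to both ends of $f_i$. Nor does any vertex of $V(F)$, because $F$ is triangle-free. ∎

Next we compare one query with its ideal counterpart. Suppose that $uv$ is about to be queried. Put $a=\tau(uv)$ and
$$W=\{w\notin S:\ \tau(uw)<a,\ \tau(vw)<a\}.$$
Ignoring the budget, the *outcome* of the query is "collision" if some vertex of $W$ has an early edge to $(S\cup W)\setminus\{u,v\}$. Otherwise the outcome is the point set $\{(\tau(uw),\tau(vw)):w\in W\}$.

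**Lemma 5.** *Given any history of the runs so far, the law of the outcome is within total variation distance $O(T^3/N)$ of a unit-intensity Poisson process on $[0,a]^2$.*

*Proof.* The history specifies the birth times inside $S$. For each $w\notin S$, it also specifies the event $E_w$ that all questions asked so far about $w$ had negative answers. It specifies nothing else. The event $E_w$ depends only on the star of edges from $w$ to $S$. So, given the history, these stars are independent, each conditioned on its own $E_w$. The edges disjoint from $S$ are independent of the stars and unconditioned.

Let $D_w$ be the event that $w$ has no early edge to $S\setminus\{u,v\}$. Every previously queried pair is early and has an end in $S\setminus\{u,v\}$, so $D_w\subseteq E_w$. Before conditioning, $D_w$ is independent of $(\tau(uw),\tau(vw))$ and has probability at least $1-|S|T/\sqrt n=1-O(T/N)$. Hence
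$$\Pr(w\in W,\ D_w\mid E_w)=\frac{a^2}{n}\bigl(1-O(T/N)\bigr),\qquad \Pr(w\in W,\ D_w^c\mid E_w)=\frac{a^2}{n}\,O(T/N).$$
Moreover, given $w\in W$ and $D_w$, the point $(\tau(uw),\tau(vw))$ is exactly uniform on $[0,a]^2$.

A collision requires either a vertex $w\in W$ for which $D_w$ fails, or an early edge inside $W$. By the union bound, its probability is $O(T^3/N+T^5/N^2)$.

The number of $w\in W$ satisfying $D_w$ is a sum of $n-O(N)$ independent indicators, with the means displayed above. It is therefore within distance $O(T^4/n+T^3/N)$ of $\mathrm{Poisson}(a^2)$. Given these indicators, the corresponding points are independent and uniform on $[0,a]^2$, and they form the outcome unless there is a collision. Since $T^2\le N$, all the errors are $O(T^3/N)$. ∎

**Lemma 6.** *There is $\eta=O(n^{-1/70})$ such that, given any history of runs $1,\dots,i-1$,*
$$\Pr(\text{run $i$ returns YES})\ge(1-\eta)\phi(t_i),\qquad \Pr(\text{run $i$ does not return NO})\le(1+\eta)\phi(t_i).$$

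*Proof.* Using Lemma 5, couple run $i$ query by query with an ideal run on an edge born at time $t_i$. If two outcomes differ or the budget is spent, let the ideal run continue independently. Let $M$ be the number of queries in the ideal run. Each call makes at most two queries, so Lemma 3 gives $\mathbb EM\le2\phi(T)^{-3}$.

Whether a $j$th query is made is decided before its outcome is drawn. So the probability that some pair of outcomes differs is at most
$$\sum_{j\ge1}\Pr(M\ge j)\cdot O(T^3/N)=O(T^3\,\mathbb EM/N).$$
For the same reason, the ideal queries report at most $T^2\,\mathbb EM$ threats in expectation. By Markov's inequality, they report $N$ or more with probability at most $T^2\,\mathbb EM/N$.

Thus, outside an event of probability at most $\delta=O(T^3\phi(T)^{-3}/N)$, run $i$ does not abort and gives the ideal answer. By Lemma 3, the ideal answer is YES with probability $\phi(t_i)\ge\phi(T)$. By (1), we may take
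$$\eta=\frac{\delta}{\phi(T)}\le n^{7/30-1/4+o(1)}=n^{-1/60+o(1)}.\qquad∎$$

## 5. Proofs of the main results

*Proof of Theorem 1.* Keep the conditioning of Section 4, and apply Lemma 6 to the runs in succession. By Lemma 4(1),
$$\Pr(\text{all $f_i$ are accepted})\le\Pr(\text{no run returns NO})\le(1+\eta)^k\prod_{i=1}^k\phi(t_i).$$
If the only early edges inside $V(F)$ are those of $F$, then Lemma 4(2) also gives
$$\Pr(\text{all $f_i$ are accepted})\ge\Pr(\text{all runs return YES})\ge(1-\eta)^k\prod_{i=1}^k\phi(t_i).$$

The event that no other pair inside $V(F)$ is early has probability $1-O(T/\sqrt n)$, independently of $t_1,\dots,t_k$. Averaging over those other pairs, we get
$$\Pr\bigl(\text{all $f_i$ are accepted}\mid \tau(f_1)=t_1,\dots,\tau(f_k)=t_k\bigr)=\bigl(1+O(n^{-1/70})\bigr)\prod_{i=1}^k\phi(t_i),$$
uniformly on $[0,T]^k$. Integrate over $[0,t]^k$ against the density $n^{-k/2}$, using $\int_0^t\phi=\Phi(t)$. ∎

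*Proof of Corollary 2.* Put $t=p\sqrt n\sim n^\epsilon$ and $\rho=\Phi(t)/\sqrt n$. By (1), $\rho^2\sim(\ln n^\epsilon)/n$. There are $\frac{v_F!}{\operatorname{aut}(F)}\binom n{v_F}$ copies of $F$ in $K_n$, so Theorem 1 gives the formula for $\mathbb EX_F$.

For the second assertion, consider two copies of $F$ with intersection $H$. If their union contains a triangle, it never lies in $G_t$. Otherwise Theorem 1 applies to it. In both cases it lies in $G_t$ with probability at most $(1+o(1))\rho^{2e_F-e_H}$. Separating the edge-disjoint pairs from the others gives
$$\frac{\mathbb EX_F^2}{(\mathbb EX_F)^2}\le1+o(1)+\sum_{H\subseteq F,\ e_H\ge1}O\!\left(\frac1{n^{v_H}\rho^{e_H}}\right).$$
When $1\le e_H\le2v_H$, we have $n^{v_H}\rho^{e_H}\ge\Phi(t)^{e_H}\to\infty$. Chebyshev's inequality completes the proof. ∎
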